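# Front motion in systems with memory: convergence, nonlinear friction and the first hereditary correction

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper concerns the Allen–Cahn equation with memory,

$$\epsilon^2\phi_t=\int_0^t a(t-t')\,[\epsilon^2\Delta\phi+f(\phi)+\epsilon h](t')\,dt'.$$

Rotstein, Domoshnitsky and Nepomnyashchy found by formal expansions in two dimensions that its fronts obey a damped Born–Infeld equation, provided their velocity never vanishes. We prove this law in every dimension, for as long as the front is smooth, and allow the front to stop and reverse. The error is $O(\epsilon)$ when $a''$ has bounded variation. The same holds for the phase field equations with memory.

We also find where the law ceases to be accurate. If the kernel has a component that relaxes in a time of order $\epsilon$, the damping becomes an explicit nonlinear function of the velocity. For a fixed kernel, memory returns at order $\epsilon$, as a dry friction together with a force from every earlier passage of the front. For completely monotone kernels with $a'(0)=-\infty$, the front does not move.

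## 1 Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be smooth and bounded, and let $*$ denote convolution over $[0,t]$. We study

$$\epsilon^2\phi_t=a*[\epsilon^2\Delta\phi+f(\phi)+\epsilon h]\tag{1}$$

on $[0,T]\times\Omega$, with Neumann boundary conditions and $h$ constant. We rescale time so that $a(0)=1$. For $a=e^{-\gamma t}$, (1) is the damped Klein–Gordon equation. We also study the phase field equations with memory,

$$u_t+\epsilon^2\phi_t=a_1*\Delta u,\qquad \epsilon^2\phi_t=a*[\epsilon^2\Delta\phi+f(\phi)+\epsilon h+\epsilon u],\tag{2}$$

where $u$ vanishes initially and on $\partial\Omega$.

Let the front $\Gamma_t$ bound the phase $\Omega_+(t)$ in which $\phi\approx1$. Let $\mathbf n$ be its outer normal, $v$ its normal velocity, $\dot v$ the derivative of $v$ along normal trajectories, and $\kappa=-\nabla\cdot\mathbf n$. The main result of [1] is that the fronts of (1) and (2) satisfy

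$$\frac{\dot v}{1-v^2}+\gamma v=\kappa+\nu\sqrt{1-v^2},\qquad \gamma=-a'(0),\tag{3}$$

with $\nu$ proportional to $h$. The derivation is formal, is carried out for $n=2$, and assumes $v\ne0$ everywhere. That assumption is a real restriction, since (1) forces $\phi_t(0)=0$ and fronts therefore start from rest.

Formal derivations of (3) for wave equations are given in [2, 3, 4], and for systems with memory in [5]. For undamped wave equations, Jerrard [6] proved convergence to timelike minimal surfaces, following a conditional result in [7]. A forcing was included in [8], and finer descriptions were obtained in [9, 10]. Folino, Lattanzio and Mascia [11] treated radial solutions of a damped equation in a scaling that leads to mean curvature flow. For the time-fractional Allen–Cahn equation, De Gennaro [12] used the comparison principle to prove convergence to a power of mean curvature flow, which was proposed in [13]. That principle is not available for (1). We know of no earlier proof of (3) for (1) or (2).

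We assume that $f=-W'\in C^3$ is odd, that $W(\pm1)=0$, and that

$$W(s)\ge C^{-1}(|s|-1)^2,\qquad |f'''|\le C,\qquad |f|+|f'|^2\le C(1+W).$$

This includes $f=(\phi-\phi^3)/2$. For $n\ge4$ we also assume that $f'$ is bounded. Solutions are understood in the class $\phi\in\bigcap_{i=0}^2C^i([0,T];H^{2-i})$, $u\in C([0,T];H^1_0)\cap C^1([0,T];L^2)$.

Put $q=\sqrt{2W}$ on $[-1,1]$ and $q=0$ elsewhere. Let $\Psi'=q(\Psi)$ with $\Psi(0)=0$, and define

$$\sigma=\int\Psi'^2,\qquad \rho(\zeta)=\frac1\sigma\int\Psi'(z)\Psi'(z+\zeta)\,dz,\qquad \theta(s)=\frac2\sigma\int_0^sq,$$

$$\nu=\frac{2h}\sigma,\qquad h_1=\frac h{W''(1)}.$$

We allow the kernel in (1) and (2) to have two time scales:

$$a_\epsilon(t)=(1-\epsilon b(0))\,a(t)+\epsilon\, b(t/\epsilon).\tag{4}$$

Here $a\in W^{2,1}(0,T)$, $a(0)=1$, and $\int_0^\infty(1+s)^l|b''|\,ds<\infty$ for every $l$. The setting of [1] is $b=0$. With $\gamma=-a'(0)-b'(0)$ and $\lambda=(1-v^2)^{-1/2}$, the law of motion is

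$$\frac{\dot v}{1-v^2}+\mathcal F(v)=\kappa+\nu\sqrt{1-v^2},\qquad \mathcal F(v)=v\Big[\gamma-\int_0^\infty b''(s)\rho(\lambda vs)\,ds\Big].\tag{5}$$

Let $\Gamma=\bigcup_{0\le t\le T}\{t\}\times\Gamma_t$ be a smooth solution of (5) made of closed embedded hypersurfaces in $\Omega$, with $|v|<1$ and with $v=0$ at $t=0$. Let $\chi=1$ in $\Omega_+(t)$ and $\chi=-1$ outside. We take

$$\phi^\epsilon(0)=\epsilon h_1+\Psi(d_0/\epsilon).\tag{6}$$

Here $d_0$ is smooth, equals the signed distance to $\Gamma_0$ near $\Gamma_0$, has the strict sign of $\chi(0)$ elsewhere, and is locally constant near $\partial\Omega$. Finally, put

$$\eta=\epsilon+\inf_{j\in W^{1,1}(0,T)}\big(\|a''-j\|_{L^1}+\epsilon\|j\|_{W^{1,1}}\big).$$

Then $\eta\to0$ as $\epsilon\to0$, and $\eta=O(\epsilon)$ if $a''$ has bounded variation.

**Theorem 1.** *Let $\phi^\epsilon$ solve (1) with kernel (4) and datum (6). For small $\epsilon$,*

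$$\sup_{0\le t\le T}\|\phi^\epsilon(t)-\chi(t)\|_{L^1(\Omega)}\le C\eta .$$

*The same holds for (2) if $a_1\in W^{2,1}(0,T)$ and $a_1(0)>0$. In that case also $\|u(t)\|_{L^2}\le C\epsilon^{3/2}$.*

For the next result let $b=0$, and define $k$ by $a'+\gamma a+k*a=0$. Thus $k=0$ exactly when $a$ is an exponential, and $k(0)=a'(0)^2-a''(0)$. Give $\Gamma$ the metric induced by $-dt^2+dx^2$, with area element $d\mathcal A$ and second fundamental form $A$. Put

$$\mathcal Lc=e^{-\gamma t}\operatorname{div}_\Gamma(e^{\gamma t}\nabla_\Gamma c)+A^{\alpha\beta}A_{\alpha\beta}\,c .$$

**Theorem 2.** *Let $b=0$ and $a\in C^3[0,T]$, and suppose that $v\neq0$ almost everywhere on $\Gamma$. Then the solutions of (1), (6) satisfy*

$$\epsilon^{-1}(\phi^\epsilon-\chi)\to h_1-2c\,d\mathcal A$$

*in distributions. Here $c$ is the solution of $\mathcal Lc=-2\mathfrak m/\sigma$ with zero Cauchy data, and*

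$$\mathfrak m(t,x)=k(0)\operatorname{sgn}v(t,x)+2\sum_{t'<t:\ x\in\Gamma_{t'}}k(t-t')\operatorname{sgn}v(t',x).\tag{7}$$

*The sum is finite at almost every point of $\Gamma$. If $k(0)\ne0$, then $c\not\equiv0$.*

In other words, the front lies at Lorentzian distance $\epsilon c$ from $\Gamma$, measured towards $\Omega_+$, to first order.

**Theorem 3.** *Let $a$ be completely monotone with $a(0)=1$ and $a'(0+)=-\infty$. Let $\phi^\epsilon$ solve (1), and suppose that $\int\epsilon|\nabla\phi^\epsilon|^2+W(\phi^\epsilon)/\epsilon$ is bounded at $t=0$. Then $\sup_t\|\phi^\epsilon(t)-\phi^\epsilon(0)\|_{L^1}\to0$.*

Section 2 discusses the kernels and proves Theorem 3. Sections 3 and 4 prove Theorems 1 and 2 for equation (1), and Section 5 treats system (2). The coordinates we use are constructed in the Appendix.

## 2 The class of kernels

If $a(t)=\int_0^\infty e^{-\tau t}d\bar\alpha(\tau)$ and $\int(1+\tau)\,d|\bar\alpha|<\infty$, then $a''\in L^1$. So (4) contains the Laplace class of [1], as well as its examples $e^{-\gamma t}\cos\beta t$.

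An example with two scales is

$$a_\epsilon=(1-\epsilon b_0)e^{-\gamma_0t}+\epsilon b_0e^{-t/\epsilon}.$$

Here $\mathcal F(v)/v$ equals $\gamma_0$ at $v=0$, and tends to $\gamma_0+b_0$ as $|v|\to1$. The coefficient $-a_\epsilon'(0)$ therefore describes only the fastest fronts.

### 2.1 Reduction to a wave equation

Let $r$ solve $r+a_\epsilon'*r=-a_\epsilon'$, so that $a_\epsilon+r*a_\epsilon=1$. By Gronwall's inequality $r$ is uniformly bounded. Moreover,

$$r'=-a_\epsilon''-a_\epsilon'(0)r-a_\epsilon''*r.$$

Hence $r$ is bounded in $W^{1,1}$, and so are the last two terms of this formula. It follows that

$$r(0)=\gamma+O(\epsilon),\qquad r'=-\epsilon^{-1}b''(t/\epsilon)+j+j^\flat,\qquad \epsilon\|j\|_{W^{1,1}}+\|j^\flat\|_{L^1}\le C\eta.\tag{8}$$

If $b=0$, then $r(0)=\gamma$ and $r'=k$.

Write (1) as $\phi^\epsilon_t=a_\epsilon*G$. Then $\phi^\epsilon_t+r*\phi^\epsilon_t=1*G$, and we differentiate this identity in $t$. With $\phi=\phi^\epsilon-\epsilon h_1$ and $\Box=\Delta-\partial_t^2$, we obtain

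$$\Box\phi=\epsilon^{-2}W'(\phi)+\epsilon^{-1}F,\qquad \phi_t(0)=0,\tag{9}$$

$$F=\epsilon\,(r(0)\phi_t+r'*\phi_t)+\Pi(\phi)+\epsilon\ell_\epsilon(\phi).$$

Here $\Pi=h_1W''-h$, and $\ell_\epsilon(s)=h_1^2\int_0^1(1-\tau)W'''(s+\tau\epsilon h_1)\,d\tau$ is uniformly Lipschitz. Since $\Pi(\pm1)=0$, we have $|\Pi|\le C\sqrt W$.

### 2.2 Kernels with infinite slope: proof of Theorem 3

Now $\bar\alpha$ is a probability measure, and $M(\Lambda)=\int_{[0,\Lambda]}\tau\,d\bar\alpha\to\infty$ as $\Lambda\to\infty$. As in [1], put $y_\tau=e^{-\tau t}*G$. Then $\phi^\epsilon_t=\int y_\tau\,d\bar\alpha$ and $\partial_ty_\tau+\tau y_\tau=G$.

The derivative of $\int\frac\epsilon2|\nabla\phi^\epsilon|^2+W/\epsilon-h\phi^\epsilon$ is $-\epsilon\int G\phi^\epsilon_t$. With norms in $L^2((0,T)\times\Omega)$, this gives

$$\sup_t\int W(\phi^\epsilon)/\epsilon\,dx+\epsilon\int\tau\|y_\tau\|^2d\bar\alpha\le C.$$

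For $\tau\le\Lambda$ we have $y_\Lambda=y_\tau-(\Lambda-\tau)e^{-\Lambda t}*y_\tau$, so $\|y_\Lambda\|\le2\|y_\tau\|$. Therefore $\epsilon\|y_\Lambda\|^2\le C/M(\Lambda)$.

From $\phi^\epsilon_{tt}=G+a'*G$ and $\phi^\epsilon_t(0)=0$ we get

$$\phi^\epsilon_t=\Lambda e^{-\Lambda t}*\phi^\epsilon_t+y_\Lambda+a'*y_\Lambda .$$

An integration by parts bounds the norm of the first term by $C\Lambda$, and $\|a'\|_{L^1}\le1$. Hence $\epsilon\|\phi^\epsilon_t\|^2\le C\epsilon\Lambda^2+C/M(\Lambda)$, which tends to zero for $\Lambda=\epsilon^{-1/4}$. Consequently

$$\|\theta(\phi^\epsilon(t))-\theta(\phi^\epsilon(0))\|_{L^1}\le C\|q(\phi^\epsilon)\|\,\|\phi^\epsilon_t\|\to0.$$

Since $|s-\theta(s)|\le C\sqrt{W(s)}$, the theorem follows. ∎

## 3 The Allen–Cahn equation with memory: convergence of the front

We use the weighted energy method of [6], written as a relative energy in the manner of [14]. The main difficulty is that the memory force is not a local function of $\phi$. It has the same size as the curvature term and leaves a wake behind the front.

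### 3.1 Assumptions and definitions

We write $\partial$ for the space-time gradient and $\operatorname{div}$ for the space-time divergence. Indices are raised, and products of space-time vectors are taken, with the Minkowski metric $\mathsf g$. The norm $|\cdot|$ is Euclidean.

The Appendix provides the following objects.

- The signed Lorentzian distance $d$ to $\Gamma$ in a tube $U=\{|d|\le\delta\}$. It satisfies $\partial d\cdot\partial d=1$, and on $\Gamma$
$$d_t=p:=\lambda v,\qquad \Box d=\lambda(\kappa-\lambda^2\dot v).\tag{10}$$
- A field $X=\partial_t+V\cdot\nabla$ with $\sup|V|<1$, such that $Xd=0$ in $U$ and $V=0$ near $\partial\Omega$.
- Coordinates $(t,y,d)$ in $U$, with $y\in\Gamma_0$, in which $X=\partial_t$. The volume element $dx$ has a smooth positive density $J$ in $(y,d)$.

A subscript $\Gamma$ denotes the value at $d=0$, regarded as a function of $(t,y)$. We also regard $p$ as a function of $(t,y)$.

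Let $\hat d=d$ in $U$ and $\hat d=\delta\chi$ outside. Choose a smooth even function $\omega\ge0$ supported in $(-\delta,\delta)$, and write $\omega=\omega(\hat d)$. We require $1-\omega\simeq\hat d^{\,2}$, where $\simeq$ denotes two-sided bounds. Define

$$\xi=\omega\,\partial d,\qquad Z=\partial\phi-\epsilon^{-1}q(\phi)\xi,\qquad P=\epsilon^{-2}(2W-\omega^2q^2)(\phi),$$

$$Q_{\alpha\beta}=Z_\alpha Z_\beta-\tfrac12\mathsf g_{\alpha\beta}(Z\cdot Z+P).$$

Because $\sup|V|<1$,

$$E:=\epsilon\int Q_{0\beta}X^\beta dx\simeq\int\epsilon|Z|^2+\epsilon^{-1}W(\phi)\big(\hat d^{\,2}+1_{|\phi|>1}\big)\,dx.$$

We also put

$$B=\int|\hat d|\,|\theta(\phi)-\chi|\,dx,\qquad \mathcal E=E+B,\qquad \mathcal E^*(t)=\sup_{[0,t]}\mathcal E,\qquad \|G\|_\epsilon^2=\epsilon^{-1}\int G^2dx.$$

For the datum (6), $\mathcal E(0)\le C\epsilon^2$. We shall prove, for arbitrary data, the stability estimate

$$\mathcal E^*(T)\le C(\mathcal E(0)+\eta^2).\tag{11}$$

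### 3.2 The energy inequality

The form $\xi$ is closed, $\xi\cdot\xi=\omega^2$, and $X^\alpha\xi_\alpha=X\omega=0$. In particular $X^\alpha Z_\alpha=X\phi$. Using (9), we find

$$\operatorname{div}Z=\epsilon^{-2}(W'-\omega^2qq')-\epsilon^{-1}q'\,\xi\cdot Z+\epsilon^{-1}(F-q\operatorname{div}\xi),$$

$$X^\beta Z^\alpha(\partial_\alpha Z_\beta-\partial_\beta Z_\alpha)=\epsilon^{-1}q'\,(\xi\cdot Z)\,X\phi,\qquad \tfrac12XP=\epsilon^{-2}(W'-\omega^2qq')X\phi .$$

These identities hold almost everywhere, because $q$ is Lipschitz and piecewise $C^1$. Combining them gives

$$\epsilon X^\beta\partial^\alpha Q_{\alpha\beta}=R\,X\phi,\qquad R:=F-q(\phi)\operatorname{div}\xi .$$

The Neumann condition removes the flux through $\partial\Omega$, so $E'\le CE-\int R\,X\phi$.

The integrand of $B$ is $|\hat d|-\hat d\,\theta(\phi)$, and $X\hat d=0$. Hence $B'\le CB+C\int|\hat d|\,q\,|Z|\le C\mathcal E$. Altogether,

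$$\mathcal E'\le C\mathcal E-\int R\,X\phi\,dx.\tag{12}$$

### 3.3 The inner profile

For fixed $(t,y)$, let $\varphi(z)$ be the value of $\phi$ at $d=\epsilon z$, for $z\in I=[-\delta/\epsilon,\delta/\epsilon]$. Write $D=(\partial_t,\nabla_y)$, and define

$$\mathsf e(t,y)=\int_I(\varphi_z-q(\varphi))^2+W(\varphi)1_{|\varphi|>1}+\epsilon^2|D\varphi|^2+\epsilon^2|z|\,|\theta(\varphi)-\operatorname{sgn}z|\;dz,$$

$$c_\epsilon(t,y)=-\tfrac12\int_I\theta(\varphi)\,dz,\qquad \zeta=z-c_\epsilon .$$

We have $|D\varphi|\le C|Z|$ and $|\varphi_z-q|\le C\epsilon|Z|+(1-\omega)q$. Therefore

$$\int_{\Gamma_0}\mathsf e\,dy\le C\mathcal E.$$

Part (b) of the next lemma follows an argument of [9]. That paper shows, for $n=2$, that $\varphi$ is close to a shifted profile on every line. Here we do not exclude lines on which $\mathsf e$ is large.

**Lemma 1.** *There is $\mathsf e_0>0$ such that, for small $\epsilon$:*

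*(a) $\int_IW(\varphi)\le C(1+\mathsf e)$, $\ \epsilon|c_\epsilon|\le C\min(1,\sqrt{\mathsf e})$, and $\epsilon|Dc_\epsilon|\le C(\sqrt{\mathsf e}+\mathsf e)$.*

*(b) If $\mathsf e\le\mathsf e_0$, then $|\varphi|\le2$, and $\varphi-\Psi(\zeta)$ has norm at most $C(\sqrt{\mathsf e}+\epsilon)$ in $L^2(I)\cap L^\infty(I)$.*

*Proof.* (a) We have

$$\int q^2=\int q\,(q-\varphi_z)+\tfrac\sigma2\int\theta(\varphi)_z\le\tfrac12\int q^2+\tfrac12\mathsf e+\sigma,$$

which gives the first bound. For the second, $|c_\epsilon|\le\delta/\epsilon$, and $2|c_\epsilon|\le\int|\theta(\varphi)-\operatorname{sgn}z|\le4\tau+\mathsf e/(\tau\epsilon^2)$ for every $\tau>0$. The third follows from $|Dc_\epsilon|\le C\int q\,|D\varphi|$.

(b) If $\varphi$ had no zero with $|z|\le\delta/2\epsilon$, the last term of $\mathsf e$ would be at least $\delta^2/8$. So we may take such a zero $z_0$ and put $w=\varphi-\Psi(\cdot-z_0)$.

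The Lipschitz function $\tilde q(s)=q(s)-(s-1)_+$ has slope at most $-1/C$ near $1$. It satisfies

$$w'=\tilde q(\varphi)-\tilde q(\Psi(\cdot-z_0))+\varrho,\qquad w(z_0)=0,\qquad \|\varrho\|_{L^2}^2\le C\mathsf e .$$

On $[z_0,z_0+K]$, with $K$ large and fixed, Gronwall's inequality gives $|w|\le C\sqrt{\mathsf e}$. Beyond $z_0+K$ we have $(w^2)'\le-w^2/C+C\varrho^2$ as long as $|w|$ is small. For small $\mathsf e_0$ this smallness persists. The side $z<z_0$ is symmetric, so $\sup w^2+\int w^2\le C\mathsf e$.

Finally, $\theta\circ\Psi$ is odd with exponential tails, and $\theta'$ is Lipschitz. Hence

$$|c_\epsilon-z_0|\le C\int\big(\Psi'(z-z_0)|w|+w^2\big)\,dz+C\epsilon\le C(\sqrt{\mathsf e}+\epsilon).\qquad∎$$

Part (a) implies

$$\|\epsilon\,\partial\phi\|_\epsilon^2+\|\sqrt{W(\phi)}\|_\epsilon^2\le C(1+\mathcal E).\tag{13}$$

**Lemma 2.** *Let $G(t,x)$ be smooth, and let $S$ be locally Lipschitz with $|S|\le C\sqrt W$. Then*

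$$\|G\,S(\phi)-\omega\,G_\Gamma\,S(\Psi(\zeta))\|_\epsilon\le C(\sqrt{\mathcal E}+\epsilon).$$

*Proof.* Since $|G-\omega G_\Gamma|\le C|\hat d|$, replacing $G$ by $\omega G_\Gamma$ costs at most $C\sqrt E$. It remains to show that $\int_I|S(\varphi)-S(\Psi(\zeta))|^2\le C(\mathsf e+\epsilon^2)$. If $\mathsf e\le\mathsf e_0$, this follows from Lemma 1(b). Otherwise the integral is at most $C(1+\mathsf e)\le C\mathsf e$ by Lemma 1(a). ∎

### 3.4 The memory term

Set $\phi_t=0$ for $t<0$. The next lemma recovers the recent history of $\phi$ from the present position of the front. Its proof never divides by the velocity.

**Lemma 3.** *For all $s\ge0$,*

$$\|\epsilon\phi_t(t-\epsilon s)-\omega p\,\Psi'(\zeta-ps)\|_\epsilon\le C(1+s)^2\big(\sqrt{\mathcal E^*(t)}+\epsilon\big),$$

*where the second term is evaluated at time $t$.*

*Proof.* If $\epsilon s>t$, the claim follows from $|p|\le Ct\le C\epsilon s$. Otherwise let $t_0=t-\epsilon s$. For $t_0\le\tau\le t$ put

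$$H(\tau,x)=\omega p\,\Psi'(\zeta'),\qquad \zeta'=\zeta-p\,(\tau-t_0)/\epsilon,$$

with $\omega$, $p$ and $\zeta$ evaluated at $(\tau,x)$. Since $\epsilon\phi_t=\epsilon Z_0+\omega d_t\,q(\phi)$, Lemma 2 gives

$$\|\epsilon\phi_t(t_0)-H(t_0)\|_\epsilon\le C(\sqrt{\mathcal E^*}+\epsilon).$$

At fixed $x$,

$$\epsilon\,\partial_\tau\zeta'=(d_t-p)-\epsilon\,\partial_\tau c_\epsilon-(\tau-t_0)\,\partial_\tau p .$$

Also $|d_t-p|\le C|d|\le C\epsilon(|\zeta'|+|c_\epsilon|+s)$. By Lemma 1(a) and the exponential decay of $\Psi'$ and $\Psi''$, we get $\epsilon|\partial_\tau H|\le H_1+H_2$, where

$$H_1=C\big(\epsilon(1+s)+\sqrt{\mathsf e}\big)e^{-|\zeta'|/C}1_U,\qquad H_2=C\,\mathsf e\,e^{-|\zeta'|/C}1_U .$$

On each line $\zeta'$ is a translate of $z$. Thus

$$\|H_1\|_\epsilon\le C(1+s)(\sqrt{\mathcal E}+\epsilon),\qquad \epsilon^{-1}\|H_2\|_{L^1}\le C\mathcal E.$$

As $H$ is bounded,

$$|H(t)-H(t_0)|\le\epsilon^{-1}\int_{t_0}^tH_1\,d\tau+C\Big(\epsilon^{-1}\int_{t_0}^tH_2\,d\tau\Big)^{1/2}.$$

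The norm of the right side is at most $Cs(1+s)(\sqrt{\mathcal E^*}+\epsilon)+C\sqrt{s\mathcal E^*}$. ∎

Let $\mu=\gamma\delta_0-b''(s)\,ds$, and let $\bar\phi$ be the truncation of $\phi$ to $[-2,2]$. Define

$$g(t,y,\zeta)=p\int\Psi'(\zeta-ps)\,d\mu(s)+\Pi(\Psi(\zeta))-(\Box d)_\Gamma\Psi'(\zeta),\qquad m=j*\bar\phi_t+\ell_\epsilon(\bar\phi).$$

The function $g$ is bounded, and $\int(|g|+|g_t|+|g_\zeta|)\,d\zeta\le C$. Since $\int\Pi(\Psi)\Psi'=-2h$, formulas (10) and (5) give

$$\int g\,\Psi'\,d\zeta=\sigma\lambda\big[\mathcal F(v)-\nu/\lambda-\kappa+\lambda^2\dot v\big]=0.\tag{14}$$

This is the only place in this section where the law of motion is used.

**Lemma 4.** *We have $R=\omega g+\epsilon m+R_1$, where*

$$\|R_1\|_\epsilon\le C(\sqrt{\mathcal E^*}+\eta),\qquad \epsilon\|m\|_\infty\le C\eta,\qquad \|\epsilon^2\partial m\|_\epsilon\le C\eta\sqrt{1+\mathcal E^*}.$$

*Proof.* By (8),

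$$r(0)\phi_t+r'*\phi_t=\int\phi_t(t-\epsilon s)\,d\mu(s)+(j+j^\flat)*\phi_t+O(\epsilon)\phi_t .$$

We integrate Lemma 3 against $|\mu|$, and apply Lemma 2 to $\Pi(\phi)$ and $q(\phi)\operatorname{div}\xi$. This produces $\omega g$, with an error of the size allowed for $R_1$. The other contributions to $R_1$ are

$$O(\epsilon^2)\phi_t,\qquad \epsilon j^\flat*\phi_t,\qquad \epsilon j*(\phi-\bar\phi)_t,\qquad \epsilon(\ell_\epsilon(\phi)-\ell_\epsilon(\bar\phi)).$$

For any function $G$,

$$j*G_t=j(0)G+j'*G-j(t)G(0),\qquad \partial_t(j*G_t)=j(0)G_t+j'*G_t .$$

We also have $|\phi-\bar\phi|\le C\sqrt W$. By (8) and (13), each of the four contributions has norm at most $C\eta\sqrt{1+\mathcal E^*}$. The same two identities, with $G=\bar\phi$, give the bounds on $m$. ∎

### 3.5 Proof of Theorem 1 for equation (1)

We insert Lemma 4 in (12). The remainder contributes

$$\Big|\int R_1X\phi\Big|\le C\|R_1\|_\epsilon\sqrt E\le C(\mathcal E^*+\eta^2).$$

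The other two terms are too large to estimate in this way. We show that they are time derivatives, up to errors of the same size.

*The term $\omega g$.* Replacing $X\phi$ by $X\bar\phi$ costs $C\int_{|\phi|>2}|Z|\le CE$. Put

$$M_1=\int\omega g\,(\bar\phi-\Psi(\zeta))\,dx.$$

Differentiating in the coordinates $(t,y,z)$ gives

$$M_1'-\int\omega g\,X\bar\phi\,dx=\iint\epsilon\,\partial_tc_\epsilon\,\omega Jg\Psi'\,dz\,dy+\iint\omega\big[\epsilon(Jg)_t-\epsilon\,\partial_tc_\epsilon\,Jg_\zeta\big](\bar\phi-\Psi)\,dz\,dy .$$

Let $\varpi=\min(1,\sqrt{\mathsf e}+\epsilon)$. By Lemma 1, $|\bar\phi-\Psi(\zeta)|\le C\varpi$ on almost every line. Extend $\omega J$ by zero outside $I$. Then $|\omega J-J_\Gamma|\le C\epsilon|z|$, so (14) gives

$$\Big|\int\omega Jg\Psi'dz\Big|\le C\epsilon(1+|c_\epsilon|)\le C\varpi.$$

Both double integrals are therefore bounded by

$$C\int(\epsilon+\sqrt{\mathsf e}+\mathsf e)\,\varpi\,dy\le C(\mathcal E+\epsilon^2).$$

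Also $|M_1|\le C\epsilon(\sqrt{\mathcal E}+\epsilon)$.

*The term $\epsilon m$.* Put $\beta(s)=s-\theta(s)$, and write

$$\phi=w+\theta(\phi)+\omega\,\beta(\Psi(\zeta)).\tag{15}$$

Lemma 2 with $S=\beta$ gives $\|w\|_\epsilon\le C(\sqrt{\mathcal E}+\epsilon)$. By (13) and Lemma 1(a),

$$\|X(\phi-w)\|_{L^1}\le C\int q|Z|\,dx+C\int\epsilon|\partial_tc_\epsilon|\,dy\le C(\sqrt{\mathcal E}+\mathcal E).$$

Let $M_2=\epsilon\int mw\,dx$. Then

$$\epsilon\int m\,X\phi-M_2'=\epsilon\int m\,X(\phi-w)-\epsilon\int(Xm+m\,\nabla\cdot V)\,w .$$

By Lemma 4, the right side is at most $C(\mathcal E^*+\eta^2)$ in absolute value. Also $|M_2|\le C\eta(\sqrt{\mathcal E}+\epsilon)$.

*Conclusion.* We have shown that

$$(\mathcal E+M_1+M_2)'\le C(\mathcal E^*+\eta^2),\qquad |M_1|+|M_2|\le\tfrac12\mathcal E+C\eta^2 .$$

Gronwall's inequality yields (11). For the datum (6), it follows that $\mathcal E\le C\eta^2$.

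Splitting $\Omega$ at $|\hat d|=\eta$ gives $\|\theta(\phi)-\chi\|_{L^1}\le C\eta+B/\eta\le C\eta$. The other two terms of (15) have $L^1$ norm at most $C\eta$. This proves the theorem for (1). ∎

## 4 The Allen–Cahn equation with memory: the first correction

We now prove Theorem 2. Under its hypotheses $k\in C^1$ and $\mathcal E\le C\epsilon^2$. Equation (9) becomes

$$\Box\phi-\gamma\phi_t=\epsilon^{-2}W'(\phi)+\epsilon^{-1}\Pi(\phi)+\tilde m,\tag{16}$$

$$\tilde m=\ell_\epsilon(\phi)+k(0)\phi+k'*\phi-k(t)\phi(0).$$

Unless stated otherwise, integrals in this section are over $(0,T)\times\Omega$.

### 4.1 Limits of the inner quantities

By Lemma 1(a), $c_\epsilon$ is bounded in $L^2(\Gamma)$ and in $W^{1,1}(\Gamma)$. A subsequence therefore converges in $L^1$ to some $c\in L^2$. Also $c_\epsilon(0)=0$, by oddness of $\theta\circ\Psi$.

For Lipschitz $G$, the bound $B\le C\epsilon^2$ gives, at each time,

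$$\epsilon^{-1}\int_\Omega G\,(\theta(\phi)-\chi)\,dx=-2\int_{\Gamma_0}G_\Gamma J_\Gamma\,c_\epsilon\,dy+O(\epsilon).\tag{17}$$

If $G$ is continuous and $S$ is as in Lemma 2, then

$$\epsilon^{-1}\int G\,S(\phi)\to\int_{\mathbb R}S(\Psi)\,dz\int_\Gamma G\,d\mathcal A.\tag{18}$$

Indeed, the error in Lemma 2 is $O(\epsilon^{3/2})$ in $L^1$, and $\epsilon c_\epsilon\to0$ in measure. Formula (18) also holds when $|S|\le CW$, because $\int|S(\phi)-S(\bar\phi)|\le C\epsilon^3$.

Since $\beta$ is odd, (17) and (18) give $\epsilon^{-1}(\phi^\epsilon-\chi)\to h_1-2c\,d\mathcal A$. It remains to identify $c$.

### 4.2 The momentum balance

As in [7], we use the stress-energy tensor. Let $N$ be the vector field $\partial d$, and put $\mathcal H=\Box d-\gamma d_t$. By (5), (10) and the Appendix,

$$\mathcal H=-\nu,\qquad N\mathcal H=-A^{\alpha\beta}A_{\alpha\beta}\qquad\text{on }\Gamma.$$

Let $\psi$ be smooth on $\Gamma$ and zero near $t=T$. Extend it so that $N\psi=0$. Let $\omega_1(d)$ be a cutoff equal to $1$ near $d=0$, with support so small that $Y=\omega_1\psi N$ vanishes near $t=T$. Put $G=e^{\gamma t}\omega_1\psi$ and $L=\frac\epsilon2\partial\phi\cdot\partial\phi+W/\epsilon$.

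Multiplying (16) by $\epsilon e^{\gamma t}Y\phi$ and integrating by parts gives

$$\int e^{\gamma t}\big[\epsilon\,\partial^\alpha\phi\,\partial_\beta\phi\,\partial_\alpha Y^\beta-L(\operatorname{div}Y+\gamma Y^0)\big]+\int G\,(\Pi(\phi)+\epsilon\tilde m)\,N\phi=0.$$

There are no terms at $t=0$, because $\phi_t=N^0=0$ there. Terms containing $\omega_1'$ are supported away from $\Gamma$, so they are $O(\epsilon^2)$.

Let $Z'=\partial\phi-\epsilon^{-1}q\,\partial d$. On the support of $\omega_1$ we have $\epsilon\int|Z'|^2\le C\epsilon^2$. Using $N\psi=0$ and $N^\alpha\partial_\alpha\partial_\beta d=0$, we obtain

$$L=\tfrac\sigma2N\theta(\phi)+O\big(\epsilon|Z'|^2+\epsilon^{-1}W1_{|\phi|>1}\big),$$

$$\epsilon\,\partial^\alpha\phi\,\partial_\beta\phi\,\partial_\alpha(\psi N^\beta)=\tfrac\sigma2\,\partial\psi\cdot\partial\theta(\phi)+O(\epsilon|Z'|^2).$$

Also $\operatorname{div}(\psi N)+\gamma\psi N^0=\psi\mathcal H$.

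Next let $S_0(s)=h_1W'(s)-hs+h\theta(s)$, so that $\Pi(\phi)N\phi=N[S_0(\phi)-h\theta(\phi)]$. The function $S_0$ is odd and vanishes to second order at $\pm1$, so $|S_0|\le CW$. With the vector field

$$K=e^{\gamma t}\omega_1\big(\partial\psi-\psi(\mathcal H+\nu)N\big),$$

the balance becomes

$$\frac\sigma{2\epsilon}\int K\theta(\phi)+\frac1\epsilon\int G\,NS_0(\phi)+\int G\,\tilde m\,N\phi=O(\epsilon).\tag{19}$$

The middle term tends to zero, by an integration by parts and (18).

The field $K$ is tangent to $\Gamma$, so $K\chi=0$. On $\Gamma$ we have $\operatorname{div}K=e^{\gamma t}\mathcal L\psi$. We integrate $K(\theta(\phi)-\chi)$ by parts and apply (17), both in the interior and at $t=0$. This shows that the first term of (19) tends to

$$\sigma\int_\Gamma e^{\gamma t}c\,\mathcal L\psi\,d\mathcal A.$$

### 4.3 The hereditary force

Since $\tilde m$ is bounded in $L^2$ and $\|Z'\|_{L^2}\le C\sqrt\epsilon$, the last term of (19) equals $\int G\tilde m\,d\pi_\epsilon+o(1)$. Here

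$$d\pi_\epsilon=\epsilon^{-1}q(\phi)\,dx\,dt.$$

By (18), $\pi_\epsilon$ converges weakly to $2\,d\mathcal A$. By (13), its density has $L^2$ norm at most $C\epsilon^{-1/2}$.

The local part $\ell_\epsilon(\phi)+k(0)\phi$ contributes nothing in the limit. This follows from (18), because $\ell_\epsilon$ converges uniformly to the odd function $\frac12h_1^2W'''$.

The projection $\Gamma\to\Omega$ is a local diffeomorphism wherever $v\ne0$. Hence the preimage of a Lebesgue null set is $\mathcal A$-null. In particular this applies to each $\Gamma_{t'}$.

Fix $t'$, and let $U_\tau=\{x:|\hat d(t',x)|\le\tau\}$ for small $\tau>0$. We have

$$|\phi(t')-\chi(t')|\le2\cdot1_{U_\tau}+R_\tau,\qquad \|R_\tau\|_{L^2(\Omega)}\le C_\tau\epsilon,$$

uniformly in $t'$. Outside $U_\tau$ this follows from $|\phi-\chi|^2\le C(W+|\theta(\phi)-\chi|)$. Inside $U_\tau$ it follows from the bound on $\int_{|\phi|>1}W$. Therefore $\int|\phi(t',x)-\chi(t',x)|\,d\pi_\epsilon$ is uniformly bounded, and

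$$\limsup_{\epsilon\to0}\int|\phi(t',x)-\chi(t',x)|\,d\pi_\epsilon\le4\,\mathcal A\big(\Gamma\cap([0,T]\times U_\tau)\big).$$

The right side tends to zero as $\tau\to0$.

The function $\chi(t',x)1_{t>t'}$ is continuous at $\mathcal A$-almost every point, so we can pass to the limit against $\pi_\epsilon$. Dominated convergence in $t'$ then gives

$$\int G\,\tilde m\,N\phi\to2\int_\Gamma e^{\gamma t}\psi\,\mathfrak m\,d\mathcal A,\qquad \mathfrak m=k'*\chi-k(t)\chi(0).$$

By Sard's theorem, for almost every $(t,x)\in\Gamma$ the front passes through $x$ finitely often, always with $v\neq0$ and not at time $0$. At each passage $\chi(\cdot,x)$ jumps by $2\operatorname{sgn}v$, and $\chi(t-,x)=-\operatorname{sgn}v(t,x)$. An integration by parts in $k'*\chi$ now gives (7).

### 4.4 Identification of the limit

The limit of (19) is

$$\int_\Gamma e^{\gamma t}\,(\sigma c\,\mathcal L\psi+2\mathfrak m\psi)\,d\mathcal A=0$$

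for every smooth $\psi$ vanishing near $t=T$. The operator $\mathcal L$ is hyperbolic, and symmetric with respect to $e^{\gamma t}d\mathcal A$. So this is the weak form of $\mathcal Lc=-2\mathfrak m/\sigma$ with zero Cauchy data.

Solving backwards in time, we can make $\mathcal L\psi$ any smooth function that vanishes near $t=T$. Hence $c$ is unique in $L^2$, and the whole family converges.

The region swept by the front has positive volume. The points of first passage therefore have positive measure in $\Gamma$, and $|\mathfrak m|=|k(0)|$ at almost all of them. Thus $k(0)\neq0$ implies $c\not\equiv0$. ∎

## 5 The phase field equations with memory

For system (2), the force $F$ in (9) acquires the extra term $-u$. Let $r_1\in W^{1,1}$ satisfy $a_1+r_1*a_1=a_1(0)$, and put $\Theta=1*u$. Applying $G\mapsto G+r_1*G$ to the first equation of (2) gives

$$\Theta_{tt}-a_1(0)\Delta\Theta=-r_1(0)\Theta_t-r_1'*\Theta_t-\epsilon^2(\phi_t+r_1*\phi_t),$$

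with zero Cauchy and Dirichlet data. The energy inequality for the wave equation and Gronwall's inequality yield

$$\|u(t)\|_{L^2}\le C\epsilon^2\int_0^t\|\phi_t\|_{L^2}\,dt'.$$

By (13), $\|u\|_\epsilon\le C\epsilon\sqrt{1+\mathcal E^*}$. So $u$ can be included in $R_1$ in Lemma 4, and Section 3.5 applies unchanged. Once $\mathcal E$ is bounded, the same estimate gives $\|u\|_{L^2}\le C\epsilon^{3/2}$. This completes the proof of Theorem 1. ∎

The derivation in [1] excludes fronts that move at the speed of thermal waves. No such condition is needed here.

## 6 Conclusions

For a fixed kernel with $a''\in L^1$, the fronts of (1) and (2) follow the damped Born–Infeld equation, whether or not they stop or reverse. Among completely monotone kernels with $a(0)=1$ this gives a complete alternative for (1): the law holds if $a'(0)$ is finite, and the front is frozen otherwise.

The agreement with the damped Klein–Gordon equation does not extend to the next order. For a completely monotone kernel in $C^3[0,T]$, the number $-k(0)$ is the variance of the measure $\bar\alpha$. Under the hypotheses of Theorem 2, the correction therefore vanishes only for a single exponential. For every other such kernel, the distance of the front from $\Gamma$ is exactly of order $\epsilon$. The force (7) jumps where $v$ changes sign, which is the case left out in [1].

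Theorems 1 and 2 require prepared initial data and hold only while $\Gamma$ is smooth. Theorem 2 does not cover system (2), or fronts that are at rest on a set of positive measure.

## Appendix: Local coordinates

Prolong $\Gamma$ smoothly a little beyond $[0,T]$. Since $|v|<1$, its Minkowski unit normals $-\lambda(v,\mathbf n)$ are transversal to it. The normal lines therefore foliate a neighbourhood of $\Gamma$.

Let $d$ be the parameter along these lines. Then $\partial d\cdot\partial d=1$, $d>0$ in $\Omega_+$, and $\partial d$ is constant along each line. At $t=0$ the lines lie in $\{t=0\}$, because $v=0$ there. Hence $d(0,\cdot)=d_0$ and $d_t(0,\cdot)=0$ for small $\delta$.

Extend $\mathbf n$ and $v$ as the normal and the velocity of the level sets of $d$. Then $\nabla d=-\lambda\mathbf n$ and $d_t=\lambda v$, so

$$\Box d=-\nabla\cdot(\lambda\mathbf n)-(\lambda v)_t=\lambda\kappa-\lambda^3(v_t+v\,\mathbf n\cdot\nabla v).$$

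This is (10).

Differentiating $\partial d\cdot\partial d=1$ gives

$$N^\alpha\partial_\alpha\partial_\beta d=0,\qquad Nd_t=0,\qquad N\Box d=-\partial^\alpha\partial^\beta d\,\partial_\alpha\partial_\beta d.$$

On $\Gamma$ the Hessian of $d$ is $A$, up to sign. If $N\psi=0$, then $\Box\psi-\gamma\psi_t=e^{-\gamma t}\operatorname{div}_\Gamma(e^{\gamma t}\nabla_\Gamma\psi)$ on $\Gamma$.

Take $V=v\mathbf n$ in $U$, and cut it off in a slightly larger tube. Then $Xd=0$ in $U$. Transporting the nearest-point projection onto $\Gamma_0$ along $X$ defines $y$. Finally, $J_\Gamma\,dy\,dt$ is $\lambda^{-1}$ times the Euclidean area element of $\Gamma_t$ times $dt$, which is $d\mathcal A$.

## References

[1] H. G. Rotstein, A. I. Domoshnitsky, A. Nepomnyashchy, Front motion for phase transitions in systems with memory, arXiv:nlin/0002039.

[2] J. C. Neu, Kinks and the minimal surface equation in Minkowski space, Physica D 43 (1990).

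[3] H. G. Rotstein, A. A. Nepomnyashchy, Dynamics of kinks in two-dimensional hyperbolic models, Physica D 136 (2000).

[4] O. Akande, P. Dondl, K. Gupta, A. Onwunta, S. Wojtowytsch, Momentum-based minimization of the Ginzburg–Landau functional on Euclidean spaces and graphs, arXiv:2501.00389.

[5] H. G. Rotstein, S. Brandon, A. Novick-Cohen, A. Nepomnyashchy, Phase field equations with memory: the hyperbolic case, SIAM J. Appl. Math. 62 (2001).

[6] R. L. Jerrard, Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space, Anal. PDE 4 (2011); arXiv:0909.3548.

[7] G. Bellettini, M. Novaga, G. Orlandi, Time-like minimal submanifolds as singular limits of nonlinear wave equations, Physica D 239 (2010).

[8] B. Galvão-Sousa, R. L. Jerrard, Accelerating fronts in semilinear wave equations, arXiv:1301.5609.

[9] M. El Smaily, R. L. Jerrard, A refined description of evolving interfaces in certain nonlinear wave equations, arXiv:1708.06804.

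[10] M. del Pino, R. L. Jerrard, M. Musso, Interface dynamics in semilinear wave equations, arXiv:1808.02471.

[11] R. Folino, C. Lattanzio, C. Mascia, Motion of interfaces for a damped hyperbolic Allen–Cahn equation, arXiv:1802.05038.

[12] D. De Gennaro, The sharp-interface limit of the time-fractional Allen–Cahn equation, arXiv:2612.21863. The autocorrelation $\rho$ also appears in the velocity coefficient found there.

[13] S. Dipierro, M. Novaga, E. Valdinoci, Time-fractional Allen–Cahn equations versus powers of the mean curvature, arXiv:2402.05250.

[14] J. Fischer, T. Laux, T. M. Simon, Convergence rates of the Allen–Cahn equation to mean curvature flow: a short proof based on relative entropies, SIAM J. Math. Anal. 52 (2020).
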